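\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Smurov's conjecture on translative coverings by planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Smurov conjectured in 1998 that planks in the plane can always be translated to cover a convex body, provided that their total width is at least half of its perimeter. We disprove this conjecture. For two planks we determine the sharp constant, which is $0.5240\ldots$ instead of $1/2$, and with four planks we show that the conjecture fails even for the disc. In the other direction, we prove that $0.74$ times the perimeter suffices for every convex body and any number of planks. For the unit disc this lowers the bound $\pi+2$ to $4.65$.
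\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{plank} of width $w>0$ and unit normal $u$ is a set of the form
$$\{x\in\R^2 : |\ip{x}{u}-t|\le w/2\},\qquad t\in\R.$$
Bang's solution \cite{Bang} of Tarski's plank problem says that if planks cover a convex body $K$, then their total width is at least the minimal width of $K$. This theorem has many refinements, among them Ball's theorem for symmetric bodies \cite{Ball} and the recent results on partial coverings and on stability in \cite{BP,BY}.

The translative covering problem asks for a converse. The normals and widths of the planks are prescribed, and only the offsets $t$ may be chosen. How large must the total width be to guarantee that $K$ can be covered? Let $\tau(K)$ be the supremum of the total widths of the finite families of planks that \emph{cannot} be translated to cover $K$. Makai and Pach \cite{MP}, and independently Erd\H{o}s and Straus (see \cite{Groemer}), proved that $\tau(K)$ is finite for every planar convex body. For the problem in higher dimensions we refer to Groemer \cite{Groemer}, to Kupavskii and Pach \cite{KP17,KP26}, and to \cite[Section 3.4]{BMP}.

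There is a natural candidate for the sharp bound in the plane. Bang's proof shows that planks with normals $u_i$ and widths $w_i$ never cover a convex body whose interior contains the polygon
$$Z=\sum_i\,[-w_iu_i/2,\;w_iu_i/2].$$
The perimeter of $Z$ is $2\sum_i w_i$, and every convex polygon symmetric about the origin has this form. Approximating from inside, we get $\tau(K)\ge \frac12\per(K)$ for all centrally symmetric $K$. Smurov \cite{Smurov} conjectured that half the perimeter is always enough. We state the conjecture as it is recorded by Akopyan and Karasev in the last section of \cite{AK}.

\begin{conj}[Smurov, 1998]\label{conj}
Every finite family of planks in the plane with total width $1$ can be translated to cover any given convex body of perimeter at most $2$.
\end{conj}

For the unit disc $D$, Conjecture~\ref{conj} predicts $\tau(D)=\pi$. The best bounds that we know of are
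$$\pi\le \tau(D)\le \pi+2,$$
where the upper bound is proved in \cite{Smurov} (see \cite{AK}).

Our first result disproves Conjecture~\ref{conj} and finds its correct form for two planks. Set
\begin{equation}\label{eq:kappa}
\kappa:=\max_{\pi/3\le\alpha\le\pi}\ \frac{\sin\alpha}{\sin(\alpha/2+\pi/6)}=1.0480\ldots.
\end{equation}

\begin{thm}\label{thm:two}
Let $K\subset\R^2$ be a convex body. Any two planks whose widths satisfy
$$w_1+w_2\ge \frac{\kappa}{2}\per(K)$$
can be translated to cover $K$. The constant is optimal: there are a centrally symmetric hexagon of perimeter $4/\kappa$ and two normals such that no two planks with these normals and with widths less than $1$ cover the hexagon.
\end{thm}

In the extremal example the planks meet at an angle of about $79.6^\circ$. Perpendicular planks already give a counterexample: two of them, with widths less than $1$, never cover a certain hexagon of perimeter $\sqrt6+\sqrt2<3.87$.

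One might still hope that the conjecture holds for the disc. It does not.

\begin{thm}\label{thm:disc}
Four planks of width $0.79$, with normals parallel to $(1,-2)$, $(2,-1)$, $(2,1)$ and $(1,2)$, cannot be translated to cover the unit disc. Their total width is $3.16>\pi$.
\end{thm}

Our last theorem is a positive result for any number of planks. Let $\varphi\in(0,\pi/2)$ be the unique solution of $\varphi+\pi\sin\varphi=\pi$, and set
\begin{equation}\label{eq:mu}
\mu:=\frac{1}{\cos\varphi}=1.478\ldots.
\end{equation}

\begin{thm}\label{thm:upper}
Let $K\subset\R^2$ be a convex body. Every finite family of planks with total width at least $\frac{\mu}{2}\per(K)$ can be translated to cover $K$.
\end{thm}

Together, the three theorems give the following bounds.

\begin{cor}\label{cor}
We have
$$0.524<\sup_K\frac{\tau(K)}{\per(K)}<0.740\qquad\text{and}\qquad 3.16\le\tau(D)<4.65.$$
\end{cor}

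We do not determine either quantity exactly; see Section~\ref{sec:open}.

\subsection{Notation and conventions}

A convex body is a compact convex set with non-empty interior. We write $h_K(v)=\max_{x\in K}\ip{x}{v}$ for its support function and $e(\theta)=(\cos\theta,\sin\theta)$. Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
\int_0^{2\pi}h_K(e(\theta))\,d\theta=\per(K).
\end{equation}
A family of $N$ planks is given by unit normals $u_1,\dots,u_N$ and widths $w_1,\dots,w_N$. Replacing $u_i$ by $-u_i$ does not change the family. We say that $K$ is \emph{coverable} if the planks can be translated to cover it. A \emph{sign vector} is an element of $\{-1,1\}^N$, and we abbreviate its entries to $+$ and $-$.

\subsection{Overview of the proofs of the main results}

A point that is not covered lies on a definite side of each plank, so it determines a sign vector. Bang's argument attaches one point of $K$ to each of the $2^N$ sign vectors and shows that one of these points is uncovered. This is why it needs the whole polygon $Z$ to fit inside $K$.

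We show that less is needed. Subdivide the cube $[-1,1]^N$ into polytopes spanned by sign vectors. Suppose that for each polytope \emph{separately} there is a position of the planks in which all its vertices occur as sign vectors of uncovered points of $K$. Then a fixed point argument shows that there is an uncovered point in every position (Proposition~\ref{prop:criterion}).

For two planks, we cut the square into two triangles. The body then has to contain a translate of a certain triangle and a translate of its reflection in the origin. These two translates may overlap, which saves perimeter. For two planks the criterion is also necessary (Proposition~\ref{prop:converse}), and this gives the sharp constant. For the disc, we cut the four-dimensional cube into twelve polytopes. Up to symmetry there are only two of them, and we treat each by listing six points.

For Theorem~\ref{thm:upper} we follow the classical strategy: order the planks by direction, and let each one remove a cap from the part of $K$ that is still uncovered. We weight the resulting inequalities by the radial function of a suitable closed curve, and then average over the starting direction.

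\subsection{Structure of the paper}

Section~\ref{sec:criterion} contains the criterion and its converse. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two} and uses both. Theorem~\ref{thm:disc} is proved in Section~\ref{sec:disc} and uses only the criterion. The proof of Theorem~\ref{thm:upper} in Section~\ref{sec:upper} is independent of the other sections.

\section{Intermediate results for Theorems~\ref{thm:two} and~\ref{thm:disc}}\label{sec:criterion}

\subsection{Setup}

Fix a convex body $K$ and a family of $N$ planks.

\begin{defn}
A set $\sigma$ of sign vectors is \emph{realized} in $K$ if there are points $x_\eps\in K$, $\eps\in\sigma$, such that
$$\ip{x_\eps-x_{\eps'}}{u_i}>w_i\qquad\text{whenever }\eps,\eps'\in\sigma,\ \eps_i=1,\ \eps_i'=-1.$$
\end{defn}

Every subset of a realized set is realized.

\begin{defn}
Let $\Phi\colon\{-1,1\}^N\to\R$. A \emph{cell} of $\Phi$ is the set of maximizers of $\eps\mapsto\Phi(\eps)+\ip{\xi}{\eps}$ for some $\xi\in\R^N$.
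\end{defn}

\subsection{Propositions}

\begin{prop}\label{prop:criterion}
If there is a function $\Phi\colon\{-1,1\}^N\to\R$ all of whose cells are realized in $K$, then $K$ is not coverable.
\end{prop}

\begin{rmk}
Bang's lemma \cite{Bang} corresponds to the choice $x_\eps=\frac12\sum_i\eps_iw_i'u_i$ and $\Phi(\eps)=|x_\eps|^2$, with $w_i'>w_i$. In Proposition~\ref{prop:criterion} the point $x_\eps$ is allowed to depend on the cell.
\end{rmk}

For $N=2$ we write
$$T:=\{(+,-),\,(+,+),\,(-,+)\}.$$

\begin{prop}\label{prop:converse}
Let $N=2$ and assume that $K$ is not coverable. Then, after replacing $u_2$ by $-u_2$ if necessary, both $T$ and $-T$ are realized in $K$.
\end{prop}

We shall use the following form of Brouwer's fixed point theorem.

\begin{thm}[Poincar\'e--Miranda \cite{Miranda}]\label{thm:miranda}
Let $F\colon[-M,M]^N\to\R^N$ be continuous. Assume that, for every $i$, we have $F_i(\xi)\ge0$ when $\xi_i=M$ and $F_i(\xi)\le 0$ when $\xi_i=-M$. Then $F$ has a zero.
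\end{thm}

\subsection{Proofs of Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Suppose that the planks, with offsets $t_1,\dots,t_N$, cover $K$. For each sign vector $\eps$, the image of $K$ under the affine map
$$x\mapsto\big(\eps_i(\ip{x}{u_i}-t_i)-w_i/2\big)_{i=1}^N$$
is convex and disjoint from $(0,\infty)^N$. Separating these two sets, we find a non-zero vector $c_\eps\in[0,\infty)^N$ such that
\begin{equation}\label{eq:clause}
\sum_{i=1}^N c_{\eps,i}\big(\eps_i(\ip{x}{u_i}-t_i)-w_i/2\big)\le0\qquad\text{for all }x\in K.
\end{equation}

Let $M=1+\max\Phi-\min\Phi$. For $\delta\in(0,1)$ and $\xi\in[-M,M]^N$, define
$$\lambda_\eps(\xi):=\max\Big\{0,\ \delta+\Phi(\eps)+\ip{\xi}{\eps}-\max_{\eps'}\big(\Phi(\eps')+\ip{\xi}{\eps'}\big)\Big\},\qquad F_i(\xi):=\sum_\eps\lambda_\eps(\xi)\,\eps_i\,c_{\eps,i}.$$
These functions are continuous, and for each $\xi$ some $\lambda_\eps(\xi)$ is positive. If $\xi_i=M$ and $\eps_i=-1$, then changing the sign of $\eps_i$ increases $\Phi(\eps)+\ip{\xi}{\eps}$ by more than $1$, so $\lambda_\eps(\xi)=0$. Hence $F_i(\xi)\ge0$ when $\xi_i=M$. In the same way, $F_i(\xi)\le0$ when $\xi_i=-M$. By Theorem~\ref{thm:miranda}, $F$ has a zero $\xi_\delta$.

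Along some sequence $\delta\to0$, the points $\xi_\delta$ converge to a point $\xi$, and the set $\sigma=\{\eps:\lambda_\eps(\xi_\delta)>0\}$ is constant. Every element of $\sigma$ then maximizes $\Phi(\eps)+\ip{\xi}{\eps}$. So $\sigma$ is contained in a cell, and it is realized by some points $x_\eps\in K$.

Fix one $\delta$ in the sequence and write $\lambda_\eps=\lambda_\eps(\xi_\delta)$. The equation $F(\xi_\delta)=0$ says that
$$m_i:=\sum_{\eps\in\sigma,\ \eps_i=1}\lambda_\eps c_{\eps,i}=\sum_{\eps\in\sigma,\ \eps_i=-1}\lambda_\eps c_{\eps,i}\qquad\text{for all }i.$$
Since $\sigma\neq\emptyset$ and $c_\eps\ne0$, some $m_i$ is positive. Evaluate \eqref{eq:clause} at $x_\eps$, multiply by $\lambda_\eps$, and sum over $\eps\in\sigma$. The offsets cancel, and we obtain
$$\sum_{i=1}^N\Big(\sum_{\eps\in\sigma,\ \eps_i=1}\lambda_\eps c_{\eps,i}\ip{x_\eps}{u_i}-\sum_{\eps\in\sigma,\ \eps_i=-1}\lambda_\eps c_{\eps,i}\ip{x_\eps}{u_i}-m_iw_i\Big)\le0.$$
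The $i$-th term vanishes if $m_i=0$. If $m_i>0$, it is strictly positive, because the points $x_\eps$ realize $\sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
For each sign vector $\eps$, consider the open set of offsets
$$U_\eps:=\big\{t\in\R^2:\text{ there is }x\in K\text{ with }\eps_i(\ip{x}{u_i}-t_i)>w_i/2\text{ for }i=1,2\big\}.$$
As $K$ is not coverable, these four sets cover $\R^2$. If the sets $U_\eps$, $\eps\in\sigma$, have a common point, then $\sigma$ is realized. Call a sign vector $\zeta$ \emph{good} if the three sets $U_\eps$ with $\eps\neq\zeta$ have a common point. It suffices to find $\zeta$ such that both $\zeta$ and $-\zeta$ are good.

Suppose that there is no such $\zeta$. Then each diagonal of the square $\{-1,1\}^2$ has an endpoint that is not good, and these two endpoints are adjacent. After relabelling the planks and changing the signs of the normals, we may assume that they are $(-,+)$ and $(-,-)$. This means that
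$$V:=U_{(+,+)}\cap U_{(+,-)}$$
is disjoint from $U_{(-,-)}$ and from $U_{(-,+)}$. These two sets are open, so they are also disjoint from the closure $\overline V$.

The second plank alone cannot cover $K$, so the interval $\{\ip{x}{u_2}:x\in K\}$ is longer than $w_2$. Taking $t_2$ to be its midpoint and $t_1$ very negative, we see that $V\ne\emptyset$. On $V$, the coordinate $t_2$ is bounded and $t_1$ is bounded above. Hence the set of points of $\overline V$ with the largest first coordinate is non-empty and compact. Let $J$ be one of its connected components, so that $J$ is a closed vertical segment or a point.

Since $V$ is open, $J\cap V=\emptyset$. Thus every point of $J$ lies in exactly one of the open sets $U_{(+,+)}$ and $U_{(+,-)}$. By connectedness, $J$ is contained in one of them.

Assume that $J\subset U_{(+,+)}$, and let $t$ be the upper endpoint of $J$. The set $U_{(+,-)}$ is mapped into itself by upward translations. So for all small $s\ge 0$,
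$$t+(0,s)\in U_{(+,+)}\cap\overline{U_{(+,-)}}\subset\overline V,$$
which contradicts the choice of $t$. If $J\subset U_{(+,-)}$, we argue in the same way with the lower endpoint, using that $U_{(+,+)}$ is mapped into itself by downward translations.
\end{proof}

\section{The sharp constant for two planks (Theorem~\ref{thm:two})}\label{sec:two}

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:widths}
Let $K$ be a convex body, and let $n_1,n_2,n_3\in\R^2$ satisfy $|n_j|\le1$ and $n_1+n_2+n_3=0$. Then
$$\sum_{j=1}^3\big(h_K(n_j)+h_K(-n_j)\big)\le\per(K).$$
\end{lem}

\begin{lem}\label{lem:vectors}
For any unit vectors $u_1,u_2\in\R^2$, there are numbers $0\le a\le b$ with $b\ge1/\kappa$ such that the vectors
$$n_1=au_1-bu_2,\qquad n_2=(b-a)(u_1+u_2),\qquad n_3=au_2-bu_1$$
have length at most $1$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
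We begin with the covering statement. Assume that $K$ is not coverable. By Proposition~\ref{prop:converse}, we may assume that points $p_1,p_2,p_3\in K$ realize $(+,-),(+,+),(-,+)$, and that points $q_1,q_2,q_3\in K$ realize the opposite sign vectors. Take $a,b$ and $n_1,n_2,n_3$ from Lemma~\ref{lem:vectors}. These vectors sum to zero, and
\begin{align*}
\sum_{j=1}^3\ip{p_j}{n_j}
&=a\ip{p_1-p_3}{u_1}+(b-a)\ip{p_2-p_3}{u_1}\\
&\quad+a\ip{p_3-p_1}{u_2}+(b-a)\ip{p_2-p_1}{u_2}>b(w_1+w_2).
\end{align*}
The same inequality holds with $-q_j$ in place of $p_j$. Adding the two and applying Lemma~\ref{lem:widths}, we get
$$\per(K)>2b(w_1+w_2)\ge\frac2\kappa(w_1+w_2),$$
as required.

We now construct the hexagon. Let $\pi/3\le\alpha<2\pi/3$, and write $c=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$. Put $u_1=(c,s)$, $u_2=(-c,s)$, and
$$p_1=\Big(\frac1{2c},-\frac1{2\sqrt3\,c}\Big),\qquad p_2=\Big(0,\frac1{2s}-\frac1{2\sqrt3\,c}\Big),\qquad p_3=\Big(-\frac1{2c},-\frac1{2\sqrt3\,c}\Big).$$
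The second coordinate of $p_2$ is positive because $\alpha<2\pi/3$. The set
$$H_\alpha:=[0,p_1]+[0,p_2]+[0,p_3]$$
is a centrally symmetric hexagon containing $p_1,p_2,p_3$, and
\begin{equation}\label{eq:hexper}
\per(H_\alpha)=2\big(|p_1|+|p_2|+|p_3|\big)=\frac{\sqrt3}{c}+\frac1s=\frac{4\sin(\alpha/2+\pi/6)}{\sin\alpha}.
\end{equation}
Moreover,
$$\ip{p_1-p_3}{u_1}=\ip{p_2-p_3}{u_1}=\ip{p_3-p_1}{u_2}=\ip{p_2-p_1}{u_2}=1.$$
So if $w_1,w_2<1$, then $T$ is realized in $H_\alpha$. By central symmetry, $-T$ is realized as well.

Let $\Phi(\eps)=-\eps_1\eps_2$. For every $\xi$, the values of $\Phi(\eps)+\ip{\xi}{\eps}$ at $(+,+)$ and $(-,-)$ add up to $-2$, while its values at the other two sign vectors add up to $2$. Hence no cell contains both $(+,+)$ and $(-,-)$, that is, every cell is contained in $T$ or in $-T$. By Proposition~\ref{prop:criterion}, $H_\alpha$ is not coverable.

It remains to choose $\alpha$. The quotient in \eqref{eq:kappa} exceeds $1$ at $\alpha=\pi/2$. For $\alpha\in[2\pi/3,\pi]$ it is at most $1$, since there $\sin\alpha\le\sqrt3/2\le\sin(\alpha/2+\pi/6)$. So the maximum is attained at some $\alpha<2\pi/3$, and for this $\alpha$ formula \eqref{eq:hexper} gives $\per(H_\alpha)=4/\kappa$.
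\end{proof}

The example with perpendicular planks mentioned in the introduction is $H_{\pi/2}$.

\subsection{Proofs of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:widths}]
Let $v$ be the unit tangent vector of $\partial K$. The total variation of $\ip{\cdot}{n}$ along $\partial K$ is twice its oscillation on $K$, so
$$h_K(n)+h_K(-n)=\frac12\int_{\partial K}|\ip{v}{n}|\,ds.$$
The three numbers $\ip{v}{n_j}$ sum to zero. Therefore $\sum_j|\ip{v}{n_j}|=2\max_j|\ip{v}{n_j}|\le2$, and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
Write $\ip{u_1}{u_2}=-\cos\alpha$ with $\alpha\in[0,\pi]$. Then
$$|n_1|^2=|n_3|^2=a^2+b^2+2ab\cos\alpha,\qquad |n_2|=2(b-a)\sin(\alpha/2).$$
If $\alpha\le\pi/3$, take $a=0$ and $b=1$. If $\alpha=\pi$, take $a=b=1$. In the remaining case, take
$$a=\frac{\sin(\alpha/2-\pi/6)}{\sin\alpha},\qquad b=\frac{\sin(\alpha/2+\pi/6)}{\sin\alpha}\ge\frac1\kappa.$$
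Then $a>0$ and $b-a=1/(2\sin(\alpha/2))$, so $|n_2|=1$. The identity
$$\sin^2A+\sin^2B+2\sin A\sin B\cos(A+B)=\sin^2(A+B),$$
with $A=\alpha/2-\pi/6$ and $B=\alpha/2+\pi/6$, gives $|n_1|=|n_3|=1$.
\end{proof}

\section{The counterexample for the disc (Theorem~\ref{thm:disc})}\label{sec:disc}

\subsection{Setup}

In this section $N=4$. We rescale, so that $K$ is the disc of radius $1000$ centred at the origin and the planks have width $790$. Let
$$f=(f_1,f_2,f_3,f_4):=(x-2y,\ 2x-y,\ 2x+y,\ x+2y),$$
so that $f_i=\sqrt5\,\ip{\cdot}{u_i}$. Since $790\sqrt5<1770$, points $x_\eps\in K$ realize a set $\sigma$ as soon as
\begin{equation}\label{eq:gap}
\min_{\eps\in\sigma,\ \eps_i=1}f_i(x_\eps)-\max_{\eps\in\sigma,\ \eps_i=-1}f_i(x_\eps)\ge1770\qquad\text{for }i=1,\dots,4.
\end{equation}
We call the left-hand side the $i$-th \emph{gap}.

Let $R$ be the linear map $R(\eps_1,\eps_2,\eps_3,\eps_4)=(-\eps_4,\eps_1,\eps_2,\eps_3)$, so that $R^4=-\mathrm{Id}$. The sixteen sign vectors form two orbits $a_k=R^ka_0$ and $b_k=R^kb_0$, with indices modulo $8$, where
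$$\begin{array}{llll}
a_0=(+,+,+,+),&a_1=(-,+,+,+),&a_2=(-,-,+,+),&a_3=(-,-,-,+),\\
b_0=(+,-,+,+),&b_1=(-,+,-,+),&b_2=(-,-,+,-),&b_3=(+,-,-,+).
\end{array}$$
They satisfy
\begin{equation}\label{eq:relations}
a_{k+4}=-a_k,\qquad b_k=a_k+a_{k+2}+a_{k+5}.
\end{equation}

\begin{defn}\label{def:AB}
Let
$$\mathcal A:=\{a_0,a_1,a_2,a_3,a_4,a_6\},\qquad \mathcal B:=\{a_0,a_2,a_3,a_5,b_0,b_3\}.$$
Define $\Phi$ by $\Phi(a_k)=3$ for even $k$, $\Phi(a_k)=2$ for odd $k$, and $\Phi(b_k)=0$ for all $k$.
\end{defn}

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:cells}
Every cell of $\Phi$ is contained in $R^k\mathcal A$ for some even $k$, or in $R^k\mathcal B$ for some $k$.
\end{lem}

\begin{lem}\label{lem:tables}
The sets $\mathcal A$ and $\mathcal B$ are realized in $K$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:disc}}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $S$ be the map that reverses the order of the four coordinates. We have
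$$f(-y,x)=R^2f(x,y),\qquad f(x,-y)=Sf(x,y).$$
The disc is invariant under these two isometries, and all four widths are equal. Hence $R^2$ and $S$ map realized sets to realized sets.

We have $Sa_k=a_{-k}$, and so $Sb_k=b_{-k-2}$ by \eqref{eq:relations}. It follows that
$$S\mathcal B=\{a_0,a_6,a_5,a_3,b_6,b_3\}=R^3\mathcal B.$$
Together with Lemma~\ref{lem:tables}, this shows that $R^k\mathcal A$ is realized for all even $k$ and that $R^k\mathcal B$ is realized for all $k$. By Lemma~\ref{lem:cells}, every cell of $\Phi$ is realized. Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Consider two lists of sign vectors with the same length and the same sum. If the total of $\Phi$ is smaller on the first list, then so is the total of $\Phi(\eps)+\ip{\xi}{\eps}$, for every $\xi$. In that case no cell contains the first list.

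Let $\sigma$ be a cell. Assume first that it contains none of the vectors $b_k$. Since $a_1+a_5=a_3+a_7=a_0+a_4$, the set $\sigma$ contains at most one of $a_1,a_5$ and at most one of $a_3,a_7$. It is therefore contained in one of $\mathcal A$, $R^2\mathcal A$, $R^4\mathcal A$, $R^6\mathcal A$.

For the other case we use the following consequences of \eqref{eq:relations}:
\begin{gather}
b_k+a_{k+1}=a_k+a_{k+2},\qquad b_k+a_{k+4}=a_{k+2}+a_{k+5},\qquad b_k+a_{k+6}=a_k+a_{k+5},\label{eq:ba}\\
b_k+b_{k+1}=a_k+a_{k+3},\qquad b_k+b_{k+2}=a_{k+2}+b_{k+5},\qquad b_k+b_{k+4}=a_0+a_4,\label{eq:bb}\\
b_k+a_{k+3}+a_{k+7}=a_k+a_{k+2}+a_{k+5}.\label{eq:baa}
\end{gather}
In each identity the total of $\Phi$ is smaller on the left. Indeed, in \eqref{eq:ba} it is at most $3$ on the left and at least $4$ on the right. In \eqref{eq:bb} it is $0$ on the left and at least $2$ on the right. In \eqref{eq:baa} it is at most $6$ on the left and at least $7$ on the right.

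By \eqref{eq:bb}, the indices of any two distinct vectors $b_j$ in $\sigma$ differ by $\pm3$ modulo $8$. So, for some $k$, either $b_k$ is the only such vector in $\sigma$, or there are exactly two, namely $b_k$ and $b_{k+3}$. In both cases \eqref{eq:ba} shows that $a_{k+j}\in\sigma$ is possible only for $j\in\{0,2,3,5,7\}$.

If $b_{k+3}\in\sigma$, then \eqref{eq:ba} with $k+3$ in place of $k$ excludes $a_{k+7}$, so $\sigma\subset R^k\mathcal B$. Otherwise we use \eqref{eq:baa}, which shows that $\sigma$ omits $a_{k+7}$ or $a_{k+3}$. In the first case $\sigma\subset R^k\mathcal B$. In the second case
$$\sigma\subset\{a_k,a_{k+2},a_{k+5},a_{k+7},b_k\}\subset R^{k+5}\mathcal B.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
For $\mathcal A$ we take the following points.
$$\begin{array}{c|c|r|rrrr}
\eps&x_\eps&|x_\eps|^2&f_1&f_2&f_3&f_4\\\hline
a_0=(+,+,+,+)&(990,-100)&990100&1190&2080&1880&790\\
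a_1=(-,+,+,+)&(730,680)&995300&-630&780&2140&2090\\
a_2=(-,-,+,+)&(0,1000)&1000000&-2000&-1000&1000&2000\\
a_3=(-,-,-,+)&(-730,680)&995300&-2090&-2140&-780&630\\
a_4=(-,-,-,-)&(-990,-100)&990100&-790&-1880&-2080&-1190\\
a_6=(+,+,-,-)&(0,-1000)&1000000&2000&1000&-1000&-2000\\\hline
\text{gap}&&&1820&1780&1780&1820
\end{array}$$
For $\mathcal B$ we take these.
$$\begin{array}{c|c|r|rrrr}
\eps&x_\eps&|x_\eps|^2&f_1&f_2&f_3&f_4\\\hline
a_0=(+,+,+,+)&(894,-447)&999045&1788&2235&1341&0\\
a_2=(-,-,+,+)&(22,997)&994493&-1972&-953&1041&2016\\
a_3=(-,-,-,+)&(-700,660)&925600&-2020&-2060&-740&620\\
a_5=(+,-,-,-)&(-447,-894)&999045&1341&0&-1788&-2235\\
b_0=(+,-,+,+)&(377,289)&225650&-201&465&1043&955\\
b_3=(+,-,-,+)&(-333,-66)&115245&-201&-600&-732&-465\\\hline
\text{gap}&&&1771&1770&1773&1770
\end{array}$$
All twelve points lie in $K$, and \eqref{eq:gap} holds in both tables.
\end{proof}

\section{The general upper bound (Theorem~\ref{thm:upper})}\label{sec:upper}

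\subsection{Setup}

\begin{defn}
Given a continuous function $r\colon[0,\pi]\to(0,\infty)$, let $\Gamma_r$ be the closed curve that runs along a segment from the origin to $r(0)e(0)$, follows the arc $\theta\mapsto r(\theta)e(\theta)$, and returns along a segment from $r(\pi)e(\pi)$ to the origin. We write $L(r)$ for its length.
\end{defn}

\subsection{Auxiliary Lemmas}

The first lemma records what happens when the removal of successive caps fails to exhaust $K$. Coverings built in this way go back to \cite{Groemer,MP}; see also \cite{KP26}.

\begin{lem}\label{lem:peel}
Assume that $K$ is not coverable. Let $r_1,\dots,r_N>0$, and put $z_k=r_ku_k$ and $z_0=z_{N+1}=0$. Then
$$\sum_{k=1}^Nr_kw_k<\sum_{k=1}^{N+1}h_K(z_k-z_{k-1}).$$
\end{lem}

\begin{lem}\label{lem:curve}
With $\mu$ as in \eqref{eq:mu}, there is a continuous function $r\colon[0,\pi]\to(0,\infty)$ such that $\Gamma_r$ is piecewise smooth and
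$$L(r)=\mu\int_0^\pi r(\theta)\,d\theta.$$
\end{lem}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume that $K$ is not coverable, and let $r$ be given by Lemma~\ref{lem:curve}. Let $v$ be the unit tangent vector of $\Gamma_r$, and let $\rho_\psi$ be the rotation by the angle $\psi$.

Fix $\psi\in[0,2\pi)$. For each $k$ there is a unique $\theta_k(\psi)\in[0,\pi)$ with $u_k=\pm e(\psi+\theta_k(\psi))$. Choose the normals so that all these signs are $+$, order the planks by increasing $\theta_k(\psi)$, and apply Lemma~\ref{lem:peel} with $r_k=r(\theta_k(\psi))$. The points $z_k$ then appear in order along the curve $\rho_\psi\Gamma_r$. Since $h_K$ is sublinear, we obtain
$$\sum_{k=1}^Nw_k\,r(\theta_k(\psi))<\int_{\Gamma_r}h_K(\rho_\psi v)\,ds.$$
Neither side depends on the order of the planks, so we may average over $\psi\in[0,2\pi)$. For each plank, $\theta_k(\psi)$ is uniformly distributed on $[0,\pi)$. Using \eqref{eq:cauchy} on the right, we find
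\begin{equation}\label{eq:average}
\Big(\sum_{k=1}^Nw_k\Big)\frac1\pi\int_0^\pi r(\theta)\,d\theta<\frac{L(r)\per(K)}{2\pi}.
\end{equation}
By the choice of $r$, this says that $\sum_kw_k<\frac\mu2\per(K)$.
\end{proof}

\begin{rmk}
For $r\equiv1$ and $K=D$, inequality \eqref{eq:average} gives the earlier bound $\tau(D)\le\pi+2$.
\end{rmk}

\subsection{Proofs of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Put $K_0=K$. Given a non-empty compact set $K_{k-1}$, let $x_k\in K_{k-1}$ maximize $\ip{\cdot}{u_k}$. Translate the $k$-th plank to
$$\{x:\ip{x_k}{u_k}-w_k\le\ip{x}{u_k}\le\ip{x_k}{u_k}\},$$
and set
$$K_k:=\{x\in K_{k-1}:\ip{x}{u_k}\le\ip{x_k}{u_k}-w_k\}.$$
Every point of $K$ outside the first $k$ planks lies in $K_k$. As $K$ is not coverable, $K_k$ is non-empty, so the construction continues up to $k=N$.

Let $x_{N+1}\in K$ be a point outside all $N$ planks. Then $x_{k+1}\in K_k$ for $1\le k\le N$. Hence $w_k\le\ip{x_k-x_{k+1}}{u_k}$, with strict inequality for $k=N$. Summation by parts gives
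$$\sum_{k=1}^Nr_kw_k<\sum_{k=1}^N\ip{x_k-x_{k+1}}{z_k}=\sum_{k=1}^{N+1}\ip{x_k}{z_k-z_{k-1}}\le\sum_{k=1}^{N+1}h_K(z_k-z_{k-1}),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
We describe the arc by a parameter $s\in[0,\pi]$, setting
$$r=\frac1{\mu-\sin s},\qquad \theta=\int_0^s\frac{\sin s'}{\mu-\sin s'}\,ds'.$$
Since $\mu=1/\cos\varphi$ and $\pi-\varphi=\pi\sin\varphi$, we have
$$\mu\int_0^\pi\frac{ds}{\mu-\sin s}=\frac{4\mu}{\sqrt{\mu^2-1}}\arctan\sqrt{\frac{\mu+1}{\mu-1}}=\frac{2(\pi-\varphi)}{\sin\varphi}=2\pi.$$
Therefore $\theta$ increases strictly from $0$ to $2\pi-\pi=\pi$, and $r$ is a continuous function of $\theta\in[0,\pi]$.

We have $dr/ds=r^2\cos s$ and $r\,d\theta/ds=r^2\sin s$, so the arc has speed $r^2$. Each of the two segments has length $1/\mu$. Thus
$$L(r)=\frac2\mu+\int_0^\pi r^2\,ds,\qquad \int_0^\pi r\,d\theta=\int_0^\pi r^2\sin s\,ds.$$
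Finally, $\frac{d}{ds}(-r\cos s)=r^2(\mu\sin s-1)$. Integrating over $[0,\pi]$ gives
$$\mu\int_0^\pi r^2\sin s\,ds-\int_0^\pi r^2\,ds=\frac2\mu,$$
which is the required identity.
\end{proof}

\section{Putting it all together: Proof of Corollary~\ref{cor}}

\begin{proof}[Proof of Corollary~\ref{cor}]
The hexagon $H$ of Theorem~\ref{thm:two} satisfies $\tau(H)\ge2$ and $\per(H)=4/\kappa$. Taking $\alpha=4\pi/9$ in \eqref{eq:kappa}, we get
$$\frac{\tau(H)}{\per(H)}\ge\frac\kappa2\ge\frac{\sin80^\circ}{2\sin70^\circ}>0.524.$$
Theorem~\ref{thm:disc} gives $\tau(D)\ge3.16$.

For the upper bounds, note that $0.828+\pi\sin(0.828)>\pi$. Hence $\varphi<0.828$ and $\mu<1.479$. By Theorem~\ref{thm:upper}, every convex body satisfies $\tau(K)/\per(K)\le\mu/2<0.7395$, and in particular $\tau(D)\le\pi\mu<4.65$.
\end{proof}

\section{Open Problems}\label{sec:open}

The constant that should replace $1/2$ in Conjecture~\ref{conj} remains unknown when the number of planks is not restricted.

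\begin{prob}
Determine $\sup_K\tau(K)/\per(K)$ and $\tau(D)$. Is the supremum attained by the disc?
\end{prob}

Bang's polygon gives $\tau(K)\ge\frac12\per(K)$ for centrally symmetric $K$. We have shown that this inequality is strict for the disc and for certain hexagons.

\begin{prob}
Is $\tau(K)>\frac12\per(K)$ for every centrally symmetric convex body $K\subset\R^2$?
\end{prob}

\end{document}
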